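\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\ba}{\mat\alpha}
\newcommand{\bL}{\mat\Lambda}
\newcommand{\ind}[1]{{\rm 1}_{\{#1\}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[L\'evy processes and rational arrivals]{Fluctuation theory for one-sided L\'evy processes with rational arrivals and matrix-exponential observation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

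\begin{abstract}
Bladt and Ivanovs proved that the supremum of a spectrally-negative L\'evy process over an independent matrix-exponential (ME) horizon is again ME. They left open the exit problem for a process observed at renewal epochs with ME inter-arrival times.
We extend their first passage and two-sided exit theorems from a single ME time to an arbitrary marked rational arrival process, at whose epochs the path may be killed or moved downwards.
This solves the open problem, and we also find the survival probability in closed form.
Furthermore, we prove the converse of their theorem. The law of any independent horizon can be recovered from that of the supremum by an explicit formula, and the supremum is ME of order $p$ if and only if the horizon is.
\end{abstract}

\maketitle

\section{Introduction}
Spectrally-negative L\'evy processes are a standard model for the surplus of an insurer. Their exit problems can be solved in terms of two objects, the right inverse $\Phi$ of the Laplace exponent $\psi$ and the scale function $W_q$, provided that any external clock in the model is exponential.
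Bladt and Ivanovs~\cite{BI} relaxed this restriction for the time horizon. Their main theorem~\cite[Thm.~3]{BI} states that an independent time $T$ with a matrix-exponential (ME) tail $\p(T>t)=\ba e^{\mat Tt}\mat l$ satisfies
\begin{equation}\label{eq:BI}
\p\Big(\sup_{t\leq T}X_t>x\Big)=\ba e^{-\Phi(-\mat T)x}\mat l,\qquad x\geq 0,
\end{equation}
and that $\Phi(-\mat T)$ is the only solution of $\psi(\cdot)=-\mat T$ with eigenvalues in the open right half-plane. They also solve the two-sided exit problem in terms of $W_{-\mat T}$.

A clock that rings repeatedly is harder to handle. The case where the surplus is inspected at renewal epochs with ME inter-arrival times is posed as an open problem in~\cite[Sec.~9]{BI}. The matrix that restarts the clock need not commute with $\mat T$, so one cannot simply substitute a matrix into a scalar formula. Moreover, there is no underlying Markov chain to guarantee that the relevant series converge and that the relevant matrices are invertible.

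Much is known when such a chain exists. Poisson, Erlang and Markov-modulated observations are treated in~\cite{AIZ}, \cite{ACT} and~\cite{AI}, respectively. For first passage and scale matrices of Markov additive processes see~\cite{jordan,IP}. Level-dependent killing leads to scale functions defined by Volterra equations~\cite{LP,CKLP}, an idea that we adopt; see also~\cite{resetting} for integral equations arising from partial resetting.
Beyond finite Markov chains, rational arrival processes (RAPs)~\cite{AB} have been used to modulate piecewise linear paths~\cite{BNNP}, and thereby to compute scale functions for ME jumps~\cite{AP}. Recently Noba~\cite{noba} constructed scale operators for a class of Feller modulators, assuming that the level process has bounded variation and finite jump activity. These last works cover neither a general spectrally-negative process nor ruin at observation epochs.

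In this paper the L\'evy process is run alongside an independent marked RAP, and at every epoch it may be killed or moved downwards. We strengthen the results of~\cite{BI} in three ways.
Firstly, \eqref{eq:BI} and the uniqueness statement extend to this model when the interventions do not depend on the level (Theorem~\ref{thm:Lambda}).
Secondly, \eqref{eq:BI} has a converse: among all independent horizons, only the ME ones produce an ME supremum, and the order is preserved (Theorem~\ref{thm:converse}).
Thirdly, the two-sided exit problem is solved for arbitrary level-dependent interventions (Theorem~\ref{thm:exit}). This settles the open problem (Theorem~\ref{thm:obs}). In particular, the phase-type formula in~\cite[Prop.~15]{BI} is true for every ME distribution and every representation of it.

The rest of this section fixes the notation. Section~\ref{sec:tools} collects the tools, including the estimate that takes the place of positivity. First passage and two-sided exit are studied in Sections~\ref{sec:sup} and~\ref{sec:exit}, and the observed process in Section~\ref{sec:obs}. Section~\ref{sec:ex} contains two examples, and two lemmas are proven in the Appendix.

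\subsection{Matrix-exponential distributions}\label{sec:ME}
Let $\C_+=\{z\in\C:\Re(z)>0\}$. We write $T\sim\mbox{ME}(\ba,\mat T,\mat t)$ if $T$ has the probability density $f_T(x)=\ba e^{\mat Tx}\mat t$, where the parameters are real and the $p\times p$ matrix $-\mat T$ has its eigenvalues in $\C_+$; see~\cite{BN}. The tail is then $\ba e^{\mat Tx}\mat l$ with $\mat l=(-\mat T)^{-1}\mat t$. The smallest possible $p$ is the \emph{order} of the distribution.

The \emph{rank} of a function $h$ on $[0,\infty)$ is the dimension of the span of its translates $h(s+\cdot)$, $s\geq 0$. A function $\mat\beta e^{-\bL x}\mat v$ with a $p\times p$ matrix $\bL$ has rank at most $p$. Conversely, let $h$ be right-continuous, vanishing at infinity and of rank $p<\infty$. The translations act on the span as a matrix semigroup which is continuous at $0$ and vanishes at infinity. Hence $h$ has the above form, with the eigenvalues of $\bL$ in $\C_+$. In particular, a law on $(0,\infty)$ is ME of order $p$ exactly when its tail has rank~$p$.

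\subsection{Rational arrival processes}
Consider epochs $0=T_0<T_1<\cdots$ with marks $\xi_1,\xi_2,\ldots$ in a finite set. They form a marked RAP if, for every $n$, the density of the first $n$ inter-arrival times on the event $\{\xi_1=k_1,\ldots,\xi_n=k_n\}$ is
\[\ba\mat M_n\mat l,\qquad\text{where}\quad \mat M_n=e^{\mat Cs_1}\mat D_{k_1}\cdots e^{\mat Cs_n}\mat D_{k_n},\quad \mat M_0=\mat I.\]
Here $\mat C$ and $\mat D_k$ are real $p\times p$ matrices with no sign restrictions, and the eigenvalues of $-\mat C$ are in $\C_+$. Moreover, $\ba\mat l=1$ and $(\mat C+\mat D)\mat l=\mat 0$, where $\mat D=\sum_k\mat D_k$. Since
\begin{equation}\label{eq:tail}
\int_s^\infty e^{\mat Ct}\mat D\mat l\,\D t=e^{\mat Cs}\mat l,
\end{equation}
the additional requirement $T_{n+1}-T_n>s$ changes the density to $\ba\mat M_ne^{\mat Cs}\mat l$.

Let $\cM$ be the semigroup of all products $\mat M_ne^{\mat Cs}$ with $n\geq0$ and $s_i,s\geq 0$. The representation is \emph{minimal} if each of the families $\{\ba\mat M\}_{\mat M\in\cM}$ and $\{\mat M\mat l\}_{\mat M\in\cM}$ spans $\R^p$. Every RAP has such a representation: restrict the matrices to the span of the vectors $\mat M\mat l$, and then factor out the common null space of the rows $\ba\mat M$. Throughout we assume one of the following:
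\begin{itemize}
\item the representation is minimal;
\item (renewal case) there is one mark, $\mat C=\mat T$ and $\mat D=\mat t\ba$, where $(\ba,\mat T,\mat t)$ is an arbitrary ME representation.
\end{itemize}

\subsection{L\'evy processes and the model}
Let $X$ be a L\'evy process with no positive jumps and non-monotone paths, independent of the RAP. We write $\e e^{\theta X_t}=e^{\psi(\theta)t}$ for $\Re(\theta)\geq 0$, and denote the Gaussian coefficient by $\sigma^2$ and the L\'evy measure by $\nu$. Further, $\overline X_t$ and $\underline X_t$ are the running supremum and infimum, and $\tau_x^\pm=\inf\{t\geq 0:\pm X_t>\pm x\}$. A subscript in $\p_u$ or $\e_u$ indicates the starting level.

For every mark $k$ let $K_k(y,\D z)$ be a sub-probability kernel concentrated on $(-\infty,y]$. The process $Y$ has the increments of $X$ between the epochs. At an epoch with mark $k$ it moves from its current level $y$ according to $K_k(y,\cdot)$, and with the remaining probability it is killed. This covers ME horizons, claims of Sparre Andersen type, periodic dividends and ruin at observation epochs. The lifetime of $Y$ is denoted by $\zeta$ and its first passage times by $\eta_x^\pm$. The latter are infinite if there is no passage before $\zeta$. All passage times over infinite levels are infinite.

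\section{The tools}\label{sec:tools}
Fix a discount rate $q\geq 0$ and levels $-\infty\leq a<b\leq\infty$, and put
\[\mat A=q\mat I-\mat C,\qquad \tau=\tau_a^-\wedge\tau_b^+,\qquad \eta=\eta_a^-\wedge\eta_b^+.\]
We use two operators acting on bounded measurable matrix-valued functions with $p$ rows:
\[\cU f(u)=\e_u\int_0^\tau e^{-\mat As}f(X_s)\D s,\qquad \cK f(y)=\sum_k\mat D_k\int K_k(y,\D z)f(z).\]
Both commute with multiplication by a constant matrix from the right.

\subsection{Classical identities at a matrix argument}
For $z\geq 0$ let $\Phi(z)$ be the largest root of $\psi(\cdot)=z$. The scale function $W_z$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{eq:W}
\int_0^\infty e^{-\theta x}W_z(x)\D x=\frac1{\psi(\theta)-z},\qquad \theta>\Phi(|z|).
\end{equation}
It extends to an entire function of $z$, for which~\eqref{eq:W} persists and $|W_z(x)|\leq W_{|z|}(x)$. We also put
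\[Z_z(\theta,x)=e^{\theta x}\Big(1-(\psi(\theta)-z)\int_0^xe^{-\theta y}W_z(y)\D y\Big),\qquad\theta\geq0.\]
The function $\Phi$ is analytic on $\C_+$, and by~\cite[Lem.~2 and~5]{BI}
\begin{equation}\label{eq:facts}
\Phi(z)\in\C_+,\qquad\psi(\Phi(z))=z,\qquad W_z(x)\neq 0\qquad\text{for }z\in\C_+,\ x>0.
\end{equation}
Analytic functions are applied to matrices through Cauchy's integral formula. Define
\[\mat H(u)=\begin{cases}W_{\mat A}(u-a),&a>-\infty,\\ e^{\Phi(\mat A)u},&a=-\infty,\end{cases}
\qquad
\mat G(y)=\begin{cases}\mat H(b)^{-1}W_{\mat A}(b-y),&b<\infty,\\ e^{-\Phi(\mat A)(y-a)},&b=\infty,\ a>-\infty,\\ \Phi'(\mat A)e^{-\Phi(\mat A)y},&b=\infty,\ a=-\infty.\end{cases}\]
By~\eqref{eq:facts}, $\mat H(u)$ is invertible for $u>a$. For finite $a$ and $\theta\geq 0$ let $\mat Z(u)=Z_{\mat A}(\theta,u-a)$. We put $\mat B_\theta=\mat H(b)^{-1}\mat Z(b)$ if $b<\infty$. If $b=\infty$, then $\mat B_\theta$ is the function $z\mapsto(\psi(\theta)-z)/(\theta-\Phi(z))$, whose only possible singularity in $\C_+$ is removable, applied to $\mat A$.

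For real $u\leq b$ and bounded $f$ with bounded support we have
\begin{align}
\e_u(e^{-\mat A\tau_b^+};\tau_b^+<\tau_a^-)&=\mat H(u)\mat H(b)^{-1}&&(b<\infty),\label{eq:up0}\\
\e_u\big(e^{-\mat A\tau_a^-}e^{\theta(X_{\tau_a^-}-a)};\tau_a^-<\tau_b^+\big)&=\mat Z(u)-\mat H(u)\mat B_\theta&&(a>-\infty),\label{eq:down0}\\
\cU f(u)&=\int_a^b\big(\mat H(u)\mat G(y)-W_{\mat A}(u-y)\big)f(y)\D y.\label{eq:pot0}
\end{align}
With a scalar $z>0$ in place of $\mat A$ these are the classical exit and resolvent formulas, see~\cite{KKR} and~\cite[Sec.~4--5]{BI}. By~\eqref{eq:facts} both sides are analytic in $z\in\C_+$, so they agree at~$\mat A$. This is the method of~\cite{BI}.

\subsection{A substitute for positivity}
Given measurable weights $w_k:[0,\infty)\to[0,1]$, let
\[\mat P=\sum_k\int_0^\infty w_k(s)e^{\mat Cs}\mat D_k\D s,\qquad
\gamma_n=\sum_{k_1,\ldots,k_n}\int_{[0,\infty)^n}\|\mat M_n\|\prod_{i=1}^nw_{k_i}(s_i)\,\D s_1\cdots\D s_n,\]
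where $\|\cdot\|$ is the Euclidean operator norm. The quantity $\gamma_1$ may well exceed $1$, so it is of no use to bound $\|\mat M_n\|$ factor by factor. The following lemma is proven in the Appendix.

\begin{lemma}\label{lem:dom}
We have $\sum_n\gamma_n<\infty$ if and only if the spectral radius $\rho(\mat P)$ is less than $1$. This is the case if there are $\delta,\varepsilon>0$ such that $w_k(s)\leq 1-\varepsilon$ for all $k$ and all $s\geq\delta$.
\end{lemma}

Taking $w_k(s)=e^{-s}$ gives $\e e^{-T_n}=\ba\mat P^n\mat l\to 0$. Thus $T_n\to\infty$ a.s., and $Y$ is well defined.

\subsection{Expansion in the number of epochs}
One step of the process $Y$ is described by the scalar kernels
\[L_{s,k}(u,\D z)=\e_u\big(e^{-qs}K_k(X_s,\D z);s<\tau\big).\]

\begin{lemma}\label{lem:expansion}
Suppose that $L_{s,k}(u,\R)\leq w_k(s)$ for all $u,s,k$, and that $\rho(\mat P)<1$. Then the series $\mathcal R=\sum_{n\geq 0}(\cU\cK)^n$ converges in operator norm and is the inverse of $1-\cU\cK$. For a bounded measurable $\phi:\R\to\R$ and $h_\phi(u)=\e_u(e^{-\mat A\tau}\phi(X_\tau);\tau<\infty)$ we have
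\begin{align*}
\e_u\big(e^{-q\eta}\phi(Y_\eta);\eta<\infty\big)&=\ba\,\mathcal Rh_\phi(u)\,\mat l,\\
\e_u\int_0^{\eta\wedge\zeta}e^{-qt}\phi(Y_t)\D t&=\ba\,\mathcal R\cU(\phi\mat I)(u)\,\mat l,\\
\e_u\sum_{n\geq 1}e^{-qT_n}\phi(Y_{T_n-})\ind{T_n\leq\eta\wedge\zeta,\ \xi_n=k}&=\ba\,\mathcal R\cU(\phi\mat I)(u)\,\mat D_k\mat l.
\end{align*}
\end{lemma}
\begin{proof}
Scalar kernels commute with constant matrices, and so
\begin{equation}\label{eq:iterate}
(\cU\cK)^nf=\sum_{k_1,\ldots,k_n}\int\mat M_n\,L_{s_1,k_1}\cdots L_{s_n,k_n}f\,\D s_1\cdots\D s_n.
\end{equation}
Hence $(\cU\cK)^n$ has norm at most $\gamma_n$ with respect to the supremum norm, and Lemma~\ref{lem:dom} gives the first claim.

Condition on the RAP. Then $L_{s_1,k_1}\cdots L_{s_n,k_n}(u,\cdot)$ is the law of $Y_{T_n}$ on the event $\{T_n\leq\eta,\ T_n<\zeta\}$, multiplied by $e^{-qT_n}$. Here we use that the inter-arrival times have a joint density, so that a.s.\ the L\'evy motion neither jumps nor exits exactly at the end of an inter-arrival interval. After $T_n$ the process follows a fresh copy of $X$, and $\eta\in[T_n,T_{n+1})$ means that the exit time $\tau$ of this copy is less than $T_{n+1}-T_n$. By~\eqref{eq:tail}, integration over the RAP produces the weight $\ba\mat M_ne^{\mat C\tau}\mat l$. In view of~\eqref{eq:iterate}, the event $\{T_n\leq\eta<T_{n+1}\}$ therefore contributes $\ba(\cU\cK)^nh_\phi(u)\mat l$ to the first expectation.

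In the second expectation the time $T_n+s<T_{n+1}$ has weight $\ba\mat M_ne^{\mat Cs}\mat l\,\D s$. In the third, an epoch $T_{n+1}=T_n+s$ with mark $k$ has weight $\ba\mat M_ne^{\mat Cs}\mat D_k\mat l\,\D s$. Summation over $n\geq0$ gives all three formulas.
\end{proof}

If all the measures $L_{s,k}(u,\cdot)$ are carried by a half-line $(-\infty,b']$, as they are for $b'=b<\infty$, then the lemma applies equally to functions defined and bounded on that half-line only.

\section{First passage and the law of the supremum}\label{sec:sup}
\subsection{The first passage matrix}
In this subsection the interventions do not depend on the level. That is, $K_k(y,\cdot)$ is the image under $z\mapsto y-z$ of a measure $F_k$ on $[0,\infty)$ with total mass $|F_k|\leq 1$. We assume that
\begin{equation}\label{eq:rho}
\rho\Big(\mat A^{-1}\sum_k|F_k|\mat D_k\Big)<1.
\end{equation}
The matrix here is $\mat P$ for the weights $w_k(s)=|F_k|e^{-qs}$. By Lemma~\ref{lem:dom}, the condition is automatic if $q>0$ or if all $|F_k|<1$.

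\begin{thm}\label{thm:Lambda}
Under~\eqref{eq:rho} the equation
\begin{equation}\label{eq:Lambda}
\psi(\bL)+\sum_k\mat D_k\int_{[0,\infty)}e^{-\bL z}F_k(\D z)=q\mat I-\mat C
\end{equation}
has exactly one solution $\bL\in\C^{p\times p}$ with eigenvalues in $\C_+$. This solution is real, and
\[\e\big(e^{-q\eta_x^+};\eta_x^+<\infty\big)=\ba e^{-\bL x}\mat l,\qquad x\geq 0.\]
\end{thm}
\begin{proof}
Take $a=-\infty$ and write $\cU_b$ to display the upper level. By Lemma~\ref{lem:expansion} the equation
\begin{equation}\label{eq:h}
h(u)=e^{\Phi(\mat A)u}+\cU_0\cK h(u),\qquad u\leq 0,
\end{equation}
has a unique bounded solution, and this solution is real. By the same lemma, \eqref{eq:up0} and translation invariance, the expectation in the theorem equals $\ba h(-x)\mat l$.

For $u\leq b\leq 0$ the strong Markov property of $X$ gives $\cU_0f(u)=\cU_bf(u)+e^{\Phi(\mat A)(u-b)}\cU_0f(b)$. Hence
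\[h(u)=e^{\Phi(\mat A)(u-b)}h(b)+\cU_b\cK h(u),\qquad u\leq b.\]
The bounded function $u\mapsto h(u-b)h(b)$ solves the same equation, so $h(u)=h(u-b)h(b)$. Moreover, $h(u)\to\mat I$ as $u\uparrow 0$ by~\eqref{eq:h}, because $\tau_x^+\downarrow0$ a.s.\ as $x\downarrow 0$. Thus $h(u)=e^{\bL u}$ for a real matrix $\bL$. By dominated convergence, $\cU_0$ and $\cK$ preserve the class of bounded functions vanishing at $-\infty$. The series for $h$ converges uniformly, so $h$ belongs to this class. Therefore the eigenvalues of $\bL$ are in $\C_+$.

Now let $\bL$ be any complex matrix with eigenvalues in $\C_+$. Put $f(u)=e^{\bL u}$, and let $\mat E$ be the left side of~\eqref{eq:Lambda} minus the right side. It remains to show that $f$ solves~\eqref{eq:h} if and only if $\mat E=\mat 0$. Since $\e e^{\bL X_t}=e^{\psi(\bL)t}$, the process
\[e^{-\mat At}f(X_t)-\int_0^te^{-\mat As}\big(\psi(\bL)-\mat A\big)f(X_s)\D s\]
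is a martingale; this does not require $\mat A$ and $\bL$ to commute. It is bounded up to $\tau_0^+$, so optional stopping yields $e^{\Phi(\mat A)u}-f(u)=\cU_0\big((\psi(\bL)-\mat A)f\big)(u)$. Adding $\cU_0\cK f(u)$ we get
\[e^{\Phi(\mat A)u}+\cU_0\cK f(u)-f(u)=\cU_0(\mat Ef)(u),\qquad u\leq 0.\]
The right side vanishes if $\mat E=\mat 0$. Conversely, if it vanishes identically, then the Markov property at time $t$ shows that $\e_u\int_0^{t\wedge\tau_0^+}e^{-\mat As}\mat Ef(X_s)\D s=\mat 0$. Dividing by $t$ and letting $t\downarrow0$ gives $\mat Ef(u)=\mat 0$ for $u<0$, and so $\mat E=\mat 0$.
\end{proof}

In the renewal case with $q=0$ and $F_1=0$ the process is killed at the first epoch. Then~\eqref{eq:Lambda} reads $\psi(\bL)=-\mat T$, and we recover~\cite[Thm.~3]{BI}. For Markovian arrivals~\eqref{eq:Lambda} is the familiar equation for the first passage generator, see~\cite{jordan}.

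\subsection{Recovering the horizon}
For $q\geq 0$ a comparison of transforms shows that $\int_0^\infty W_q(x)\p(\tau_x^+\in\D t)\D x=e^{qt}\D t$. Combined with Kendall's identity, this formula is used in the study of Parisian ruin~\cite{LCP,LPS}. We need a version with a negative parameter, where the scale function may oscillate, and we need to integrate it against arbitrary bounded functions of time. The proof is given in the Appendix.

\begin{lemma}\label{lem:inversion}
Let $q>0$. For $\Re(\theta)>\Phi(0)$ the integral $\int_0^\infty e^{-\theta x}W_{-q}(x)\D x$ converges absolutely and equals $1/(\psi(\theta)+q)$. As $\varepsilon\downarrow 0$, the finite signed measures
\[r_\varepsilon(\D t)=\int_0^\infty e^{-\varepsilon x}W_{-q}(x)\p(\tau_x^+\in\D t)\,\D x,\qquad t\in[0,\infty),\]
converge to $e^{-qt}\D t$ in total variation.
\end{lemma}

\begin{thm}\label{thm:converse}
Let $T$ be any random variable with values in $(0,\infty)$, independent of $X$. Then
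\begin{equation}\label{eq:inversion}
\int_0^\infty e^{-qt}\p(T>t)\D t=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-\varepsilon x}W_{-q}(x)\p(\overline X_T>x)\D x,\qquad q>0,
\end{equation}
so the law of $\overline X_T$ determines that of $T$. Moreover, $\overline X_T$ is ME of order $p$ if and only if $T$ is ME of order $p$.
\end{thm}
\begin{proof}
The running supremum is continuous, and so
\[\p(\overline X_T>x)=\p(\tau_x^+<T)=\int_{[0,\infty)}\p(T>t)\p(\tau_x^+\in\D t).\]
Thus~\eqref{eq:inversion} follows by integrating the tail of $T$ against $r_\varepsilon$.

If $T$ is ME of order $p$, then $\overline X_T$ is ME of order at most $p$ by~\eqref{eq:BI}. It suffices to prove the same implication with the roles reversed. So let $\overline X_T$ be ME of order $p$. Then $h(x)=e^{\Phi(0)x}\p(\overline X_T>x)$ has rank $p$. Since $\p(\tau_x^+<\infty)=e^{-\Phi(0)x}$ and $\p(\tau_x^+\leq t)\leq e^{t-\Phi(1)x}$, we have
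\[h(x)\leq\p(T>t)+e^{t-(\Phi(1)-\Phi(0))x}\qquad\text{for every }t>0.\]
Hence $h$ vanishes at infinity. By Section~\ref{sec:ME} we may write $\p(\overline X_T>x)=\mat\beta e^{-\bL x}\mat v$, where the eigenvalues of the real $p\times p$ matrix $\bL$ have real parts exceeding $\Phi(0)$. By the first part of Lemma~\ref{lem:inversion}, the right side of~\eqref{eq:inversion} equals $\mat\beta(q\mat I+\psi(\bL))^{-1}\mat v$. For large $q$ this is the transform of $\mat\beta e^{-\psi(\bL)t}\mat v$. Therefore
\[\p(T>t)=\mat\beta e^{-\psi(\bL)t}\mat v,\qquad t\geq 0,\]
which has rank at most $p$.
\end{proof}

\section{Scale matrices and exit from an interval}\label{sec:exit}
We return to level-dependent kernels, and assume that there is a compact interval $J\subset[a,b]\cap\R$ such that
\begin{equation}\label{eq:J}
K_k(y,\cdot)=0\qquad\text{for all }k\text{ and all real }y\in[a,b]\setminus J.
\end{equation}
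For finite $a$ and $b$ this is no restriction, since we may take $J=[a,b]$. Infinite levels are needed for barriers that are checked only at the epochs. Put
\[\cV f(x)=\int_JW_{\mat A}(x-y)\cK f(y)\D y,\qquad \Gamma f=\int_J\mat G(y)\cK f(y)\D y.\]
Note that $\Gamma f$ is a constant matrix. The kernels move the process only downwards, so $\cV$ is a Volterra operator. By induction, on any half-line $(-\infty,b']$ we have
\[\|\cV^nf(x)\|\leq\frac{\big(c\,(x-\min J)^+\big)^n}{n!}\sup_{z\leq b'}\|f(z)\|\]
with $c$ depending on $b'$. Consequently, for every measurable $g$ that is bounded on such half-lines, the equation
\begin{equation}\label{eq:volterra}
g^\sharp+\cV g^\sharp=g
\end{equation}
has a unique solution of the same kind, namely $g^\sharp=\sum_{n\geq0}(-\cV)^ng$. The scale matrices of our model are $\mat H^\sharp$, $\mat Z^\sharp$ and $\mat W^\sharp(\cdot,y)=\big(W_{\mat A}(\cdot-y)\big)^\sharp$.

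\begin{thm}\label{thm:exit}
Under~\eqref{eq:J} the matrix $\mat N=\mat I-\Gamma\mat H^\sharp$ is invertible. For real $u\leq b$ put
\[\mat R(u,y)=\mat H^\sharp(u)\mat N^{-1}\big(\mat G(y)-\Gamma\mat W^\sharp(\cdot,y)\big)-\mat W^\sharp(u,y).\]
Then, as measures on $[a,b]\cap\R$,
\begin{align}
\e_u\int_0^{\eta\wedge\zeta}e^{-qt}\ind{Y_t\in\D y}\D t&=\ba\mat R(u,y)\mat l\,\D y,\label{eq:pot}\\
\e_u\sum_{n\geq1}e^{-qT_n}\ind{Y_{T_n-}\in\D y,\ T_n\leq\eta\wedge\zeta,\ \xi_n=k}&=\ba\mat R(u,y)\mat D_k\mat l\,\D y.\label{eq:epochs}
\end{align}
If $a>-\infty$, then
\begin{equation}\label{eq:down}
\e_u\big(e^{-q\eta_a^-+\theta(Y_{\eta_a^-}-a)};\eta_a^-<\eta_b^+\big)=\ba\Big(\mat Z^\sharp(u)-\mat H^\sharp(u)\mat N^{-1}(\mat B_\theta-\Gamma\mat Z^\sharp)\Big)\mat l.
\end{equation}
If $b<\infty$, then $\mat H^\sharp(b)$ is invertible and
\begin{equation}\label{eq:up}
\e_u\big(e^{-q\eta_b^+};\eta_b^+<\eta_a^-\big)=\ba\mat H^\sharp(u)\mat H^\sharp(b)^{-1}\mat l.
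\end{equation}
In this case $\mat R(u,y)$ and the matrix in~\eqref{eq:down} simplify, respectively, to
\[\mat H^\sharp(u)\mat H^\sharp(b)^{-1}\mat W^\sharp(b,y)-\mat W^\sharp(u,y)\qquad\text{and}\qquad\mat Z^\sharp(u)-\mat H^\sharp(u)\mat H^\sharp(b)^{-1}\mat Z^\sharp(b).\]
\end{thm}
\begin{proof}
By~\eqref{eq:J} we have $L_{s,k}(u,\R)\leq w(s):=\sup_x\p_x(X_s\in J)$. The function $w$ is non-increasing by the independence of increments. The law of $X_1$ is infinitely divisible and non-degenerate, so its support is unbounded. Hence there are two sets of positive mass such that no translate of $J$ meets both, and thus $w(1)<1$. Lemmas~\ref{lem:dom} and~\ref{lem:expansion} therefore apply, even for $q=0$. We work on $(-\infty,b']$, where $b'=b$ if $b$ is finite, and $b'>\max(u,\max J)$ otherwise.

Formula~\eqref{eq:pot0} states that $\cU\cK f=\mat H\,\Gamma f-\cV f$. Together with~\eqref{eq:volterra} this gives
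\begin{equation}\label{eq:key}
(1-\cU\cK)g^\sharp=g-\mat H\,\Gamma g^\sharp,\qquad\text{and in particular}\qquad(1-\cU\cK)\mat H^\sharp=\mat H\mat N.
\end{equation}
Suppose that $\mat N\mat v=\mat 0$. Since $1-\cU\cK$ is injective, the function $\mat H^\sharp\mat v$ vanishes on $(-\infty,b']$. Then so does $\mat H\mat v=(1+\cV)\mat H^\sharp\mat v$. But $\mat H(b')$ is invertible, so $\mat v=\mat 0$. Thus $\mat N$ is invertible.

It now follows from~\eqref{eq:key} that, for every constant matrix $\mat B$,
\begin{equation}\label{eq:solve}
\mathcal R(\mat H\mat B-g)=\mat H^\sharp\mat N^{-1}(\mat B-\Gamma g^\sharp)-g^\sharp.
\end{equation}
Take $g=W_{\mat A}(\cdot-y)$ and $\mat B=\mat G(y)$, and integrate against a bounded function $\phi(y)$ with bounded support. By~\eqref{eq:pot0} and Fubini's theorem, $\mathcal R\cU(\phi\mat I)(u)=\int_a^b\mat R(u,y)\phi(y)\D y$. Lemma~\ref{lem:expansion} then gives~\eqref{eq:pot} and~\eqref{eq:epochs}.
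For~\eqref{eq:down} use the same lemma with $\phi(x)=e^{\theta(x-a)}\ind{x\leq a}$. Here $h_\phi=\mat Z-\mat H\mat B_\theta$ by~\eqref{eq:down0}, and~\eqref{eq:solve} applies again.

Finally, let $b<\infty$. Then $\Gamma f=\mat H(b)^{-1}\cV f(b)$, so that
\[\Gamma g^\sharp=\mat H(b)^{-1}\big(g(b)-g^\sharp(b)\big),\qquad\mat N=\mat H(b)^{-1}\mat H^\sharp(b).\]
This proves the invertibility of $\mat H^\sharp(b)$ and the simplified expressions. For $\phi(x)=\ind{x=b}$ we have $h_\phi=\mat H\mat H(b)^{-1}$ by~\eqref{eq:up0}, and~\eqref{eq:solve} with $g=0$ yields~\eqref{eq:up}.
\end{proof}

When all the kernels vanish we have $g^\sharp=g$. Then~\eqref{eq:up} and~\eqref{eq:down} reduce to the exit identity of~\cite[Thm.~6]{BI} and the last two identities of~\cite[Thm.~9]{BI}. In general the matrices $\mat H^\sharp(u)$ need not commute, so the order of the factors matters.

\section{ME and rational inter-observation times}\label{sec:obs}
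\subsection{Exit identities}
Let $X$ be observed at the epochs of the RAP, and define
\[\widehat\tau_0^-=\inf\{T_n:n\geq1,\ X_{T_n}<0\},\qquad\widehat\tau_x^+=\inf\{T_n:n\geq 1,\ X_{T_n}>x\}.\]
We abbreviate $\mat\Phi=\Phi(\mat A)$. For $u\in\R$ and $y<0$ put
\begin{align*}
\widehat{\mat Z}(u)&=e^{\mat\Phi u}-\int_0^{u^+}W_{\mat A-\mat D}(u-z)\mat De^{\mat\Phi z}\D z,\\
\widehat{\mat W}(u,y)&=W_{\mat A}(u-y)-\int_0^{u^+}W_{\mat A-\mat D}(u-z)\mat DW_{\mat A}(z-y)\D z.
\end{align*}
In the renewal case $\mat A=q\mat I-\mat T$, $\mat D=\mat t\ba$ and $\mat D\mat l=\mat t$.

\begin{thm}\label{thm:obs}
For all $q\geq 0$ and all real $u\leq x$ the matrix $\widehat{\mat Z}(x)$ is invertible, and
\begin{equation}\label{eq:open}
\e_u\big(e^{-q\tau_x^+};\tau_x^+<\widehat\tau_0^-\big)=\ba\widehat{\mat Z}(u)\widehat{\mat Z}(x)^{-1}\mat l.
\end{equation}
Let, in addition, $x>0$. Then the matrices
\[\mat N_1=\mat I-\int_0^xe^{-\mat\Phi z}\mat DW_{\mat A-\mat D}(z)\D z,\qquad\mat N_2=\psi'(\mat\Phi)-\int_0^xe^{-\mat\Phi z}\mat D\widehat{\mat Z}(z)\D z\]
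are invertible. For $y>x$ we have
\begin{align*}
\e_u\big(e^{-q\widehat\tau_x^+};X_{\widehat\tau_x^+}\in\D y,\ \widehat\tau_x^+<\tau_0^-\big)&=\ba W_{\mat A-\mat D}(u)\mat N_1^{-1}e^{-\mat\Phi y}\mat D\mat l\,\D y,\\
\e_u\big(e^{-q\widehat\tau_x^+};X_{\widehat\tau_x^+}\in\D y,\ \widehat\tau_x^+<\widehat\tau_0^-\big)&=\ba\widehat{\mat Z}(u)\mat N_2^{-1}e^{-\mat\Phi y}\mat D\mat l\,\D y.
\end{align*}
For $y<0$ and $\widehat{\mat G}(y)=e^{-\mat\Phi y}-\int_0^xe^{-\mat\Phi z}\mat D\widehat{\mat W}(z,y)\D z$ we have
\begin{align*}
\e_u\big(e^{-q\widehat\tau_0^-};X_{\widehat\tau_0^-}\in\D y,\ \widehat\tau_0^-<\tau_x^+\big)&=\ba\big(\widehat{\mat Z}(u)\widehat{\mat Z}(x)^{-1}\widehat{\mat W}(x,y)-\widehat{\mat W}(u,y)\big)\mat D\mat l\,\D y,\\
\e_u\big(e^{-q\widehat\tau_0^-};X_{\widehat\tau_0^-}\in\D y,\ \widehat\tau_0^-<\widehat\tau_x^+\big)&=\ba\big(\widehat{\mat Z}(u)\mat N_2^{-1}\widehat{\mat G}(y)-\widehat{\mat W}(u,y)\big)\mat D\mat l\,\D y.
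\end{align*}
\end{thm}
\begin{proof}
Let $x>0$. Choose $J=[0,x]$ and $K_k(y,\cdot)=\ind{y\in J}\delta_y$, so that $Y$ is $X$ killed at $\zeta=\widehat\tau_0^-\wedge\widehat\tau_x^+$. Then $\cV f$ vanishes on $(-\infty,0]$ and equals the convolution $W_{\mat A}*(\mat Df)$ on $[0,x]$. By~\eqref{eq:W} and the resolvent identity for the transforms,
\[W_{\mat A}-W_{\mat A-\mat D}=W_{\mat A}*(\mat DW_{\mat A-\mat D}).\]
Substitution into~\eqref{eq:volterra} now shows that on $(-\infty,x]$
\begin{equation}\label{eq:explicit}
g^\sharp(u)=g(u)-\int_0^{u^+}W_{\mat A-\mat D}(u-z)\mat Dg(z)\D z,\qquad W_{\mat A}^\sharp=W_{\mat A-\mat D}.
\end{equation}
Thus on this half-line $\mat H^\sharp=\widehat{\mat Z}$ if $a=-\infty$, and $\mat H^\sharp=W_{\mat A-\mat D}$ if $a=0$. Moreover, $\mat W^\sharp(\cdot,y)$ equals $\widehat{\mat W}(\cdot,y)$ for $y<0$ and vanishes for $y>x$.

We apply Theorem~\ref{thm:exit} three times. For $y\notin J$ only the term with $T_n=\zeta$ contributes to~\eqref{eq:epochs}, so that formula gives the discounted law of the observed exit position.
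The choice $(a,b)=(-\infty,x)$ yields the invertibility of $\widehat{\mat Z}(x)$, formula~\eqref{eq:open} and the first formula for $y<0$.
For $(a,b)=(0,\infty)$ we have $\mat N=\mat N_1$, and we obtain the first formula for $y>x$.
For $(a,b)=(-\infty,\infty)$ we have $\mat N=\Phi'(\mat A)\mat N_2$, because $\Phi'(\mat A)\psi'(\mat\Phi)=\mat I$ by~\eqref{eq:facts}. This gives the remaining two formulas.

For $x\leq 0$ take $(a,b)=(-\infty,x)$, $K_k(y,\cdot)=\ind{y\geq0}\delta_y$ and $J=\{x\}$. Then $\cV=0$, and~\eqref{eq:up} becomes~\eqref{eq:open}.
\end{proof}

The event $\{\tau_0^-<\widehat\tau_x^+\}$ is covered by~\eqref{eq:down} with $(a,b)=(0,\infty)$ and~\eqref{eq:explicit}. Hence every combination of continuous and discrete monitoring of two barriers, as studied for Poisson observations in~\cite{AIZ}, is now available for rational observations. The renewal case of~\eqref{eq:open} with $u=q=0$ answers the question in~\cite[Sec.~9]{BI}. Theorem~\ref{thm:converse} shows that a formula of the shape~\eqref{eq:open} cannot hold at all real levels for any other renewal process.

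\begin{cor}\label{cor:open}
Let $X$ be observed at the epochs of an independent renewal process whose inter-arrival time $T$ takes values in $(0,\infty)$. If $T\sim\mbox{ME}(\ba,\mat T,\mat t)$, then for $x\geq 0$
\[\p(\tau_x^+<\widehat\tau_0^-)=\ba e^{-\Phi(-\mat T)x}\Big(\mat I-\int_0^xW_{-\mat T-\mat t\ba}(y)\mat t\ba e^{-\Phi(-\mat T)y}\D y\Big)^{-1}\mat l,\]
and the inverse exists. Conversely, suppose that $\p_u(\tau_x^+<\widehat\tau_0^-)=\mat\beta(u)\mat v(x)$ for all real $u\leq x$, with some row and column vectors of dimension $p$. Then $T$ is ME of order at most $p$.
\end{cor}
\begin{proof}
The first part is~\eqref{eq:open} after the substitution $y=x-z$ in $\widehat{\mat Z}(x)$. For the second, put $h(x)=\p(\overline X_T>x)$. If $u\leq x<0$, then any observation made before $\tau_x^+$ causes ruin, so $h(x-u)=\mat\beta(u)\mat v(x)$. For finitely many $s_i,t_j\geq0$ and $c>\max_jt_j$ this gives $h(s_i+t_j)=\mat\beta(-c-s_i)\mat v(t_j-c)$, which is a matrix of rank at most $p$. Hence $h$ has rank at most $p$, and Theorem~\ref{thm:converse} applies.
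\end{proof}

\subsection{The survival probability}
Consider the renewal case with $q=0$, and assume that $\psi'(0+)>0$, so that $\Phi(0)=0$. For phase-type observations the survival probability can be found from a Sylvester equation, see~\cite{AI} and~\cite[Sec.~9]{BI}. We give a closed form which is valid for all ME laws.

Let $\lambda_1,\ldots,\lambda_p$ and $\mu_1,\ldots,\mu_p$ be the eigenvalues of $-\mat T$ and of $-\mat T-\mat t\ba$, listed with multiplicities. The determinant formula for a rank-one perturbation gives
\begin{equation}\label{eq:pi}
\Pi(z):=\prod_{j=1}^p\frac{z-\mu_j}{z-\lambda_j}=1+\ba(z\mat I+\mat T)^{-1}\mat t.
\end{equation}
For $\Re(z)\geq 0$ we have $\Pi(-z)=1-\e e^{-zT}$, and the only zero of this function is a simple one at the origin. We may therefore assume that $\mu_1=0$ and $\mu_2,\ldots,\mu_p\in\C_+$, and then $\e T=\prod_{j\geq2}\mu_j/\prod_j\lambda_j$. Write $\Phi[z,w]=(\Phi(z)-\Phi(w))/(z-w)$, with $\Phi[z,z]=\Phi'(z)$, and define
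\[s_0=\psi'(0+)\,\e T\,\frac{\prod_{j=1}^p\Phi(\lambda_j)}{\prod_{j=2}^p\Phi(\mu_j)},\qquad
\chi(z)=\frac{\Phi'(z)}{\Phi(z)}\prod_{j=1}^p\frac{\Phi[z,\mu_j]}{\Phi[z,\lambda_j]}.\]
By~\eqref{eq:facts}, $\Phi$ is injective and non-zero on $\C_+$, so $\chi$ is analytic there.

\begin{prop}\label{prop:survival}
We have $\p(\widehat\tau_0^-=\infty)=s_0$ and
\[\p_u(\widehat\tau_0^-=\infty)=s_0\,\ba\widehat{\mat Z}(u)\chi(-\mat T)\mat t,\qquad u\geq 0.\]
\end{prop}
\begin{proof}
We compare the transforms in $u$ for large $\theta$. Put $m(t)=\e e^{\theta(X_t\wedge0)}-1\leq 0$. For an independent exponential time $e_z$ of rate $z>0$, the Wiener--Hopf factor $\varphi(z)=\e e^{\theta\underline X_{e_z}}$ satisfies
\[\varphi(z)=\exp\Big(\int_0^\infty e^{-zt}m(t)\frac{\D t}t\Big)=\frac z{\Phi(z)}\cdot\frac{\theta-\Phi(z)}{\psi(\theta)-z},\]
see~\cite[Thm.~VI.5 and~VII.4]{bertoin}. The second equality extends to $z\in\C_+$ by analyticity. By monotone convergence it also extends to $z=0$, where $z/\Phi(z)$ becomes $\psi'(0+)$.

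Differentiating $\sum_{n\geq1}n^{-1}\e e^{-zT_n}=-\log\Pi(-z)$ and inverting the transform we find
\[\sum_{n\geq1}\frac1n\p(T_n\in\D t)=\sum_{j=1}^p\big(e^{-\mu_jt}-e^{-\lambda_jt}\big)\frac{\D t}t.\]
Spitzer's identity~\cite[Ch.~VIII]{APQ} states that $\e e^{\theta\min_{n\geq0}X_{T_n}}=\exp\big(\sum_{n\geq1}n^{-1}\e\, m(T_n)\big)$. Consequently,
\begin{equation}\label{eq:survtr}
\int_0^\infty e^{-\theta u}\p_u(\widehat\tau_0^-=\infty)\D u=\frac1\theta\prod_{j=1}^p\frac{\varphi(\mu_j)}{\varphi(\lambda_j)}=\frac{s_0\,r(\theta)}{\Pi(\psi(\theta))},\qquad r(\theta)=\frac{\prod_{j=2}^p(\theta-\Phi(\mu_j))}{\prod_{j=1}^p(\theta-\Phi(\lambda_j))}.
\end{equation}
On the other hand, by~\eqref{eq:W}, \eqref{eq:pi} and the Sherman--Morrison formula, the transform of $\ba\widehat{\mat Z}(u)$ is
\[\big(1-\ba(\psi(\theta)\mat I+\mat T+\mat t\ba)^{-1}\mat t\big)\ba(\theta\mat I-\mat\Phi)^{-1}=\frac{\ba(\theta\mat I-\mat\Phi)^{-1}}{\Pi(\psi(\theta))}.\]
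Note that $\chi(z)\Pi(z)=\Phi'(z)r(\Phi(z))$. Use Cauchy's formula over a circle in $\C_+$ enclosing all $\lambda_j$, and substitute $w=\Phi(z)$ to get
\[\ba(\theta\mat I-\mat\Phi)^{-1}\chi(-\mat T)\mat t=\frac1{2\pi{\rm i}}\oint\frac{\chi(z)(\Pi(z)-1)}{\theta-\Phi(z)}\D z=\frac1{2\pi{\rm i}}\oint\frac{r(w)}{\theta-w}\D w=r(\theta).\]
The term $-1$ contributes nothing, since $\chi(z)/(\theta-\Phi(z))$ is analytic inside the circle. The last equality holds because $r$ vanishes at infinity, and the image contour encloses all poles of $r$ but not $\theta$.

Thus the transforms of the two sides agree, and both sides are right-continuous in $u$. Finally, $\theta r(\theta)\to1$ as $\theta\to\infty$ gives $\ba\chi(-\mat T)\mat t=1$, which identifies the value at $u=0$.
\end{proof}

For $p=1$ this is the known formula for Poisson observations~\cite{LRZ,AIZ}, and the product in~\eqref{eq:survtr} corresponds to the decomposition in~\cite{BM}. Factorizations over roots, such as~\eqref{eq:survtr}, are classical for queues with rational inter-arrival transforms~\cite{cohen}.

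\section{Examples}\label{sec:ex}
Both examples use the density $f(x)=\frac{17}9e^{-x}\cos^2(2x)$ from~\cite[Sec.~8]{BI}. It is ME with $\lambda_j\in\{1,1\pm4{\rm i}\}$, but it is not of phase type.

\subsection{Strictly stable processes}
Let $\psi(\theta)=\theta^\gamma$ with $\gamma\in(1,2]$. For $\gamma=2$ we have $W_{-q}(x)=\sin(\sqrt qx)/\sqrt q$, so~\eqref{eq:inversion} is a sine transform. In general, if $\overline X_T$ is ME, then Theorem~\ref{thm:converse} and~\eqref{eq:BI} force its exponents into the sector $\Phi(\C_+)=\{z:|\arg z|<\pi/(2\gamma)\}$. Since $\arg(1+4{\rm i})>\pi/3$, for $\gamma\geq3/2$ there is no independent horizon, of any law, over which the supremum has density~$f$.

\subsection{Brownian motion with drift}
Let $\psi(\theta)=\theta^2+2\theta$, so that $\Phi(z)=\sqrt{1+z}-1$, and let the inter-observation times have density $f$. Then $\mu_{2,3}=(5\pm{\rm i}\sqrt{1208})/9$ and $\e T=137/153$. Proposition~\ref{prop:survival} gives
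\[\p(\widehat\tau_0^-=\infty)=\frac{274}{153}\,(\sqrt2-1)\,\frac{|\Phi(1+4{\rm i})|^2}{|\Phi(\mu_2)|^2}\approx0.7805.\]
Poisson observations with the same mean spacing give approximately $0.8147$.

\appendix
\section{Remaining proofs}
\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Since $\|\mat P^n\|\leq\gamma_n$, summability implies $\rho(\mat P)<1$. It remains to deduce summability from each of the two conditions.

In the renewal case $\mat M_n=f_T(s_2)\cdots f_T(s_n)\,e^{\mat Ts_1}\mat t\ba$, and $\mat P$ has rank at most one with trace $\int f_Tw_1$. Hence $\rho(\mat P)=\int f_Tw_1$ and $\gamma_n\leq c\,\rho(\mat P)^{n-1}$. The density $f_T$ is analytic, so it has mass beyond every $\delta$. The condition on the weights therefore gives $\int f_Tw_1<1$.

Now let the representation be minimal. By continuity of the densities and~\eqref{eq:tail} we have $\ba\mat M\mat l\geq0$ for all $\mat M\in\cM$. We first show that
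\begin{equation}\label{eq:orbit}
\|\ba\mat M\|\leq c_1\,\ba\mat M\mat l,\qquad\mat M\in\cM.
\end{equation}
This is the boundedness of the orbit of a RAP, which goes back to~\cite{AB}. Consider the vectors $\mat v=\int_B\mat M_n\mat l\,\D s_1\cdots\D s_n$, for arbitrary $n\geq 1$, marks and Borel sets $B\subset[0,\infty)^n$. Enlarging $B$ to the whole orthant and summing over the marks we obtain
\[0\leq\ba\mat M\mat v\leq\ba\mat M\big((-\mat C)^{-1}\mat D\big)^n\mat l=\ba\mat M\mat l.\]
A row vector annihilating all such $\mat v$ annihilates every $\mat M_n\mat l$, $n\geq1$, by continuity. By~\eqref{eq:tail} it then annihilates every $\mat M\mat l$, $\mat M\in\cM$, and so it is zero by minimality. Thus there is a basis consisting of such vectors $\mat v$, and~\eqref{eq:orbit} follows.

Next, choose $\mat M^{(1)},\ldots,\mat M^{(p)}\in\cM$ such that the rows $\ba\mat M^{(i)}$ form a basis, and put $\mat\beta=\sum_i\ba\mat M^{(i)}$. By~\eqref{eq:orbit},
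\begin{equation}\label{eq:dom}
\|\mat M\|\leq c_2\sum_i\|\ba\mat M^{(i)}\mat M\|\leq c\,\mat\beta\mat M\mat l,\qquad\mat M\in\cM.
\end{equation}
Therefore $\gamma_n\leq c\,\mat\beta\mat P^n\mat l$, which is summable if $\rho(\mat P)<1$.

Finally, assume that $w_k\leq1-\varepsilon$ on $[\delta,\infty)$. For $\mat M\in\cM$ put $\omega(s)=\mat\beta\mat Me^{\mat Cs}\mat l$. Then $-\omega'(s)=\sum_k\mat\beta\mat Me^{\mat Cs}\mat D_k\mat l$ is a sum of non-negative terms. By~\eqref{eq:dom} it is at most $c'\omega(s)$, where $c'=c\|\mat\beta\|\|\mat D\mat l\|$ does not depend on $\mat M$. Hence $\omega(\delta)\geq e^{-c'\delta}\omega(0)$, and
\[\mat\beta\mat M\mat P\mat l\leq\omega(0)-\varepsilon\omega(\delta)\leq(1-\varepsilon e^{-c'\delta})\,\mat\beta\mat M\mat l.\]
Take $\mat M=\mat M_n$, integrate with the weights and sum over the marks. This gives $\mat\beta\mat P^{n+1}\mat l\leq(1-\varepsilon e^{-c'\delta})\mat\beta\mat P^n\mat l$, so $\gamma_n$ decays geometrically.
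\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inversion}]
Replace $\psi$ by the exponent $\psi(\cdot+\Phi(0))$ of the exponentially tilted process. A comparison of transforms shows that this multiplies $W_{-q}(x)$ by $e^{-\Phi(0)x}$ and $\p(\tau_x^+\in\D t)$ by $e^{\Phi(0)x}$. We may therefore assume that $\Phi(0)=0$, that is, $\psi'(0+)\geq0$. Then $\psi(\theta)=\theta\kappa(\theta)$ with the non-zero Bernstein function
\[\kappa(\theta)=\psi'(0+)+\tfrac12\sigma^2\theta+\int_0^\infty(1-e^{-\theta y})\nu(-\infty,-y)\D y.\]
For $\theta\in\C_+$ we have $\Re\kappa(\theta)\geq\kappa(\Re\theta)>0$ and $\Re(q/\theta)>0$, so that
\[|\psi(\theta)+q|=|\theta|\,|\kappa(\theta)+q/\theta|\geq|\theta|\,\kappa(\Re\theta).\]
Thus, for every $\varepsilon>0$, the function $1/(\psi+q)$ is analytic on $\{\Re\theta>\varepsilon\}$ and has uniformly bounded $L^2$ norms on the vertical lines there. By the Paley--Wiener theorem~\cite[Thm.~19.2]{rudin} it is the Laplace transform of a function $v$ with $e^{-\varepsilon x}v(x)\in L^2(0,\infty)$. By~\eqref{eq:W} and uniqueness of transforms, $v=W_{-q}$ a.e. Since $\varepsilon$ is arbitrary, the Cauchy--Schwarz inequality gives the first claim.

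It follows that the transform of $r_\varepsilon$ at $z>0$ is
\[\frac1{\psi(\Phi(z)+\varepsilon)+q}=\frac1{z+q}\cdot\frac1{1+\Delta_\varepsilon(z)},\]
where, in view of $z=\Phi(z)\kappa(\Phi(z))$,
\[\Delta_\varepsilon(z)=\frac{\Phi(z)}{z+q}\Big(\kappa(\Phi(z)+\varepsilon)-\kappa(\Phi(z))\Big)+\varepsilon\,\frac{\kappa(\Phi(z)+\varepsilon)}{z+q}.\]
We show that $\Delta_\varepsilon$ is the transform of a signed measure $d_\varepsilon$ on $[0,\infty)$ whose total variation tends to zero.

If $g$ is a Bernstein function, then $g(z)/(z+q)$ is the transform of a signed measure with total variation at most $2g(q)/q$. Indeed, for $g(z)=1$, $z$ and $1-e^{-zy}$ the total variations are $1/q$, $2$ and $2(1-e^{-qy})/q$, and the general case follows from the L\'evy--Khintchine representation of $g$. This applies to $\Phi$, and also to $\kappa(\Phi(\cdot)+\varepsilon)$, because compositions of Bernstein functions are Bernstein~\cite[Ch.~3]{SSV}. Furthermore,
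\[\kappa(\Phi(z)+\varepsilon)-\kappa(\Phi(z))=\tfrac12\sigma^2\varepsilon+\int_0^\infty\e\big(e^{-z\tau_y^+}\big)(1-e^{-\varepsilon y})\nu(-\infty,-y)\D y\]
is the transform of a positive measure of mass $\kappa(\varepsilon)-\kappa(0)$. Hence $d_\varepsilon$ exists, and
\[\|d_\varepsilon\|_{\rm TV}\leq\frac2q\Big(\Phi(q)\big(\kappa(\varepsilon)-\kappa(0)\big)+\varepsilon\kappa(\Phi(q)+\varepsilon)\Big)\to0\qquad\text{as }\varepsilon\downarrow0.\]
Let $r_0(\D t)=e^{-qt}\D t$. For small $\varepsilon$, uniqueness of transforms gives $r_\varepsilon=r_0*\sum_{n\geq0}(-d_\varepsilon)^{*n}$. Therefore
\[\|r_\varepsilon-r_0\|_{\rm TV}\leq\frac{\|d_\varepsilon\|_{\rm TV}}{q(1-\|d_\varepsilon\|_{\rm TV})}\to0.\qedhere\]
\end{proof}

\end{document}
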